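\documentclass{amsart}
\usepackage[a4paper,margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}{Question}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The $\slt$-weight system and graph 4-invariants]
{A computer-free proof that the $\slt$-weight system does not extend to a graph 4-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fomichev, Karev, Pavutnitskiy and Usanov found by computer that the $\slt$-weight
system has no extension to a 4-invariant of graphs, and that its specialization can
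have one only for $c=0,\frac38,1,-\frac3{32}$. We prove both statements by hand.
A Fourier transform expresses every 4-invariant through numbers of homomorphisms into
certain strongly regular graphs. The parameters of these graphs lie on three plane
curves, and the product of the three equations gives the obstruction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history}
The 4-invariants of graphs, introduced by S.~Lando~\cite{L00}, produce weight systems
by composition with the intersection graph map. S.~Chmutov and S.~Lando~\cite{ChL07}
showed that the value of the $\slt$-weight system on a chord diagram depends only on
its intersection graph. This led to the existence part of Lando's question
(see~\cite{KL22} for a survey):

\begin{question}
Is the $\slt$-weight system induced by a 4-invariant of graphs?
\end{question}

E.~Krasilnikov~\cite{K21} computed an extension to graphs with at most $8$ vertices.
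D.~Fomichev, M.~Karev, F.~Pavutnitskiy and S.~Usanov~\cite[Proposition~2.1]{FKPU} then
showed that the answer is negative, and that only the specializations at
$c=0,\frac38,1,-\frac3{32}$ can extend. Their proof is a machine-generated certificate:
a combination of 3300 four-term relations that expands into 5006 intersection graphs
on $9$ vertices.

We prove the same theorem, also on $9$ vertices, without machine computation. The main
observation is that the Fourier transform turns the four-term relation into a
\emph{two-term} relation. The equivalence of graphs generated by the latter was
classified by R.~Brown and S.~Humphries~\cite{BH86} and W.~Janssen~\cite{J83}; see
also~\cite{S05}. The same families of graphs occur in the geometry of transvection
groups~\cite{H89} and for Pauli Lie algebras~\cite{ACEB}. We include a short proof of
the part of the classification that we need. To our knowledge it has not been applied
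to 4-invariants before, although 4-invariants built from adjacency matrices over $\F$
are well known~\cite{M03}.

In Section~\ref{sec:hom} we express all 4-invariants through homomorphism counts.
In Section~\ref{sec:chains} we evaluate these counts and the $\slt$-weight system on
chains of polygons, and find that one formula covers both.
Section~\ref{sec:cert} deduces the theorem, and Section~\ref{sec:coef} treats the
polynomial coefficients.

\subsection{The \texorpdfstring{$\slt$}{sl(2)}-weight system}
We write a chord diagram as a word in which each letter occurs twice. Its
\emph{intersection graph} has the letters as vertices, two of them being adjacent when
their occurrences alternate.

Choose a basis of $\slt$ with $[x_1,x_2]=x_3$, $[x_2,x_3]=x_1$, $[x_3,x_1]=x_2$.
The Killing form has matrix $-2I$ in this basis, so the Casimir element is
$c=-\frac12(x_1^2+x_2^2+x_3^2)$.

\begin{definition}[see~\cite{CDM}]
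Let $D$ be a word with $n$ distinct letters. Substitute one of $x_1,x_2,x_3$ for each
letter, sum the resulting $3^n$ products in the universal enveloping algebra, and
multiply by $(-\frac12)^n$. The result $w(D)\in\C[c]$ is the value of the
\emph{$\slt$-weight system} on $D$.
\end{definition}

This is the normalization of~\cite{FKPU}: $w(aabb)=c^2$ and $w(abab)=c(c-\frac12)$.
If $G$ is the intersection graph of $D$, we also write $w(G)$ for $w(D)$.

\subsection{Graphs and 4-invariants}
Graphs are finite and simple. A graph on a given vertex set $V$ is identified with its
set of edges. For distinct $a,b\in V$, let $G'_{ab}$ be $G$ with the edge $ab$ switched,
and let $\widetilde G_{ab}$ be $G$ with the edge $av$ switched for every neighbor
$v\ne a$ of $b$.

\begin{definition}
A function $g$ on isomorphism classes of graphs is a \emph{4-invariant} if
\begin{equation}\label{eq:4T}
g(G)-g(G'_{ab})=g(\widetilde G_{ab})-g\bigl((\widetilde G_{ab})'_{ab}\bigr)
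\end{equation}
for all $G,a,b$. It \emph{extends} $w$, or a specialization of $w$, if the two agree
on intersection graphs.
\end{definition}

Unless stated otherwise, 4-invariants take values in $\C$. For any graph function $g$
we use the alternating sum over spanning subgraphs (compare~\cite{K24})
\[
\bar g(G)=2^{-|G|}\sum_{F\subseteq G}(-1)^{|F|}g(F),
\]
and we extend $\bar g$ linearly to combinations of graphs.

\subsection{Quadratic forms}
A quadratic form $q$ on a finite $\F$-space $W$ has the polar form
$\ip xy=q(x+y)+q(x)+q(y)$ and the radical $W^\perp$. A vector $x$ is \emph{singular}
if $q(x)=0$. Since $q$ is linear on $W^\perp$, the singular vectors of $W^\perp$ form a
subspace $W_0$. We call $q$ \emph{reduced} if $W_0=0$. In general, $q$ is the orthogonal
sum of a reduced form $q^{\mathrm{red}}$ on $W/W_0$ and a zero form.

The only theorem that we quote in the proof is Witt cancellation~\cite[\S8]{EKM}: if
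$q_0\perp q_1\cong q_0\perp q_2$ and $q_0$ has zero radical, then $q_1\cong q_2$.

\section{4-invariants are combinations of homomorphism counts}\label{sec:hom}

Throughout this section $V$ is a fixed set of $n\ge2$ vertices.

\subsection{The Fourier transform}
For an \emph{edge} $ab$ of $H$, call the passage from $H$ to $\widetilde H_{ab}$ a
\emph{slide}. Slides preserve connectedness. Two graphs on $V$ are \emph{equivalent}
if they are related by slides and relabelings.

Graphs on $V$ form a group under symmetric difference, with characters
$G\mapsto(-1)^{|G\cap H|}$. Hence a function $g$ on them has a unique expansion
\[
g(G)=\sum_H\hat g(H)\,(-1)^{|G\cap H|}.
\]

\begin{lemma}\label{lem:fourier}
If $g$ is a 4-invariant, then $\hat g$ is constant on equivalence classes, and
$\bar g(G)=\sum_{H\supseteq G}\hat g(H)$.
\end{lemma}

\begin{proof}
Invariance under relabelings is clear. Relation~\eqref{eq:4T} says that the function
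\[
g(G)-g(G'_{ab})=2\sum_{H\ni ab}\hat g(H)(-1)^{|G\cap H|}
\]
does not change when $G$ is replaced by $\widetilde G_{ab}$. Modulo $2$ we have
\[
|\widetilde G_{ab}\cap H|\equiv|G\cap H|+\#\{v\ne a,b: bv\in G,\ av\in H\}
\equiv|G\cap\widetilde H_{ba}|.
\]
Comparing coefficients gives $\hat g(H)=\hat g(\widetilde H_{ba})$ whenever $ab\in H$.
For the last claim, note that $2^{-|G|}\sum_{F\subseteq G}(-1)^{|F|+|F\cap H|}$
equals $1$ if $G\subseteq H$ and $0$ otherwise.
\end{proof}

\subsection{Model graphs}
\begin{definition}
A \emph{model} is one of the following sets of vectors $\Omega$, regarded as a graph
in which $x$ and $y$ are adjacent when $\ip xy=1$:
\begin{itemize}
\item $T_m$, for $m\ge3$: the vectors of weight $2$ in $\F^m$, with the dot product.
We identify them with the two-element subsets of $\{1,\dots,m\}$;
\item $\Omega_q$, for a reduced form $q$ on $W$: the vectors $x\notin W^\perp$ with
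$q(x)=1$.
\end{itemize}
A \emph{realization} of $H$ in $\Omega$ is a map $f\colon V\to\Omega$, not necessarily
injective, such that $ab\in H$ if and only if $\ip{f(a)}{f(b)}=1$. Let $r_\Omega(H)$
be the number of realizations.
\end{definition}

Every map $V\to\Omega$ realizes exactly one graph. So the number of graph
homomorphisms $G\to\Omega$ is
\begin{equation}\label{eq:hom}
\hom(G,\Omega)=\sum_{H\supseteq G}r_\Omega(H).
\end{equation}
A model contains the sum of any two of its adjacent vectors. For $ab\in H$, replacing
$f(a)$ by $f(a)+f(b)$ is therefore a bijection between the realizations of $H$ and those
of $\widetilde H_{ab}$. Thus $r_\Omega$ is constant on equivalence classes.

\subsection{Equivalence classes of connected graphs}
Let $m(H)$ be the least $m$ such that $H$ has a realization in $T_m$, and put
$m(H)=\infty$ if there is none. Let $q_H$ be the quadratic form
$\sum_{a\in V}\xi_a^2+\sum_{ab\in H}\xi_a\xi_b$ on $\F^V$. It equals $1$ on the standard
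basis, whose Gram matrix is the adjacency matrix of $H$. A slide replaces a basis
vector $a$ by $a+b$, where $b$ is an adjacent basis vector.

\begin{lemma}[cf.~\cite{BH86,J83}]\label{lem:classes}
The equivalence class of a connected graph $H$ on $V$ is determined by $m(H)$ if
$m(H)<\infty$, and by the isometry type of $q_H$ if $m(H)=\infty$.
\end{lemma}

\begin{proof}
Let $m=m(H)<\infty$. A realization in $T_m$ is a connected multigraph with $n$ edges on
$\{1,\dots,m\}$, and a slide replaces an edge $ij$ by $ik$ when $jk$ is an edge. While
some edge misses $1$, there is such an edge $jk$ with $j$ joined to $1$; replace it by
$1k$. We reach a star with multiple edges. A surplus copy of $1j$, $j\ne2$, can be moved
by $1j\to2j\to12$. The result depends only on $m$ and $n$.

Now let $m(H)=\infty$ and $q=q_H$. We apply slides to the standard basis and split off
three planes.

\emph{The first plane.} Fix adjacent basis vectors $e_1,f_1$. They span a plane $\Pi_1$,
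and $q=1$ on $\Pi_1\setminus0$. If some basis vectors are orthogonal to $\Pi_1$, then by
connectedness one of them has a neighbor that is not; add this neighbor to it.
Eventually every basis vector other than $e_1,f_1$ has the form $y+\alpha$ with
$y\in\Pi_1^\perp$ and $\alpha\in\Pi_1\setminus0$. The vectors $y$ are singular and form
a basis of $\Pi_1^\perp$. Slides along $e_1$ and $f_1$ give each $\alpha$ any non-zero
value, so only the vectors $y$ matter. Taking $\alpha\ne\alpha'$ for two of them, we get
the rule
\begin{equation}\tag{R1}
\text{$y$ may be replaced by $y+y'$ if $\ip y{y'}=0$.}
\end{equation}

Call $y$ \emph{isolated} if it is adjacent to no $y'$. Suppose that non-adjacency is
transitive on the non-isolated $y$. Number its classes $4,5,\dots$ and take all
$\alpha=e_1$. Send $f_1$ to $\{2,3\}$, send $y+e_1$ to $\{3,j\}$ if $y$ is in class $j$,
and send $e_1$ and the remaining vectors to $\{1,2\}$. This is a realization in some
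$T_m$, which is impossible.

So among the $y$ there are adjacent vectors $e_2,f_2$ and a vector $e_3$ that is
orthogonal to both and has a neighbor $f_3$. Adding $e_3$ to $e_2$ and to $f_2$ where
necessary, we make them orthogonal to $f_3$ as well. Let $\Pi_i$ be the plane spanned by
$e_i,f_i$. The three planes are pairwise orthogonal.

\emph{The second plane.} Write each $y\ne e_2,f_2$ as $z+\beta$ with
$z\in(\Pi_1+\Pi_2)^\perp$ and $\beta\in\Pi_2$. Then $q(z)=q(\beta)$. If $q(z)=1$, then
$\beta=e_2+f_2$. If $q(z)=0$, then by (R1) we can choose $\beta\in\{0,e_2,f_2\}$ freely.
So only the vectors $z$ matter. Given two of them, one of which is singular, take
$\beta\ne0$ for the other one, and then choose $\beta$ for the singular one so that
(R1) applies. This gives the rule
\begin{equation}\tag{R2}
\text{$z$ may be replaced by $z+z'$ if $z$ or $z'$ is singular.}
\end{equation}

\emph{The third plane.} The singular vectors $e_3,f_3$ are among the $z$, so they can be
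added to the other $z$ at will. In this way we turn the other $z$ into a basis of
$W'=(\Pi_1+\Pi_2+\Pi_3)^\perp$. In this basis \emph{every} replacement $z\mapsto z+z'$
is allowed: if $q(z)=1$, add $e_3+f_3$ to $z$ to make it singular, add $z'$, and add
$e_3+f_3$ again. Hence any basis of $W'$ can be reached, and the class of $H$ is
determined by the isometry type of $q|_{W'}$. The form on $\Pi_1+\Pi_2+\Pi_3$ has zero
radical and does not depend on $H$. By Witt cancellation, the type of $q$ determines
that of $q|_{W'}$.
\end{proof}

\begin{proposition}\label{prop:span}
For every 4-invariant $g$ there are finitely many models $\Omega_i$ and numbers
$\gamma_i$ such that $\bar g(G)=\sum_i\gamma_i\hom(G,\Omega_i)$ for all connected
graphs $G$ on $V$.
\end{proposition}

\begin{proof}
Choose representatives $H_1,H_2,\dots$ of the classes of connected graphs on $V$. List
first those with finite $m(H)$, by increasing $m(H)$, and then the others, by
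non-decreasing dimension of $q_H^{\mathrm{red}}$. Put $\Omega_i=T_{m(H_i)}$ in the first
case, and $\Omega_i=\Omega_q$ with $q=q_{H_i}^{\mathrm{red}}$ in the second. Clearly
$r_{\Omega_i}(H_i)>0$.

We claim that $r_{\Omega_i}(H_j)=0$ for $j>i$. In the first case this holds because
$m(H_j)>m(H_i)$ by Lemma~\ref{lem:classes}. In the second case, a realization of $H_j$
extends to a linear map $f$ with $q\circ f=q_{H_j}$. The kernel of $f$ consists of
singular vectors of the radical, so
\[
\dim q_{H_j}^{\mathrm{red}}\le\operatorname{rank}f\le\dim q .
\]
Our ordering forces equality throughout. Then $f$ induces an isometry
$q_{H_j}^{\mathrm{red}}\cong q$, so $q_{H_j}\cong q_{H_i}$, contrary to
Lemma~\ref{lem:classes}.

Thus the matrix $\bigl(r_{\Omega_i}(H_j)\bigr)$ is triangular and invertible, and by
Lemma~\ref{lem:fourier} we can write $\hat g=\sum\gamma_ir_{\Omega_i}$ on connected
graphs. Sum this over all $H\supseteq G$, which are connected, and use~\eqref{eq:hom}.
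\end{proof}

\section{Chains of polygons}\label{sec:chains}

\begin{definition}
Start with a single edge and call it \emph{free}. To \emph{attach a $j$-gon}, $j\ge3$,
join the ends of the free edge by a new path with $j-1$ edges, and let one of the new
edges be the free edge from now on. A graph obtained by attaching a $j_1$-gon, \dots,
a $j_r$-gon in turn is a \emph{chain of type} $(j_1,\dots,j_r)$. It has
$2+\sum(j_i-2)$ vertices.
\end{definition}

Define polynomials $P_j(u,s)$ by
\begin{equation}\label{eq:P}
P_1=0,\qquad P_2=1,\qquad P_{j+2}=uP_{j+1}+sP_j+2^{j-1}(1-u).
\end{equation}
In particular, $P_3=1$ and $P_4=s-u+2$. For a chain $G$ of type $(j_1,\dots,j_r)$ put
$P_G=P_{j_1}\cdots P_{j_r}$.

\subsection{Homomorphisms into the models}
\begin{lemma}\label{lem:models}
For every model $\Omega$ with $e>0$ edges there are numbers $\lambda,u,s$ such that
\begin{equation}\label{eq:curves}
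u\,(s-2u^2)(u^2+4s-1)=0
\end{equation}
and $\hom(G,\Omega)=2e\lambda^{n-2}P_G(u,s)$ for every chain $G$ on $n$ vertices.
\end{lemma}

\begin{proof}
We check that there are $\lambda>0$ and $\mu$ such that each vertex of $\Omega$ has
degree $2\lambda$, adjacent vertices have $\lambda$ common neighbors, and distinct
non-adjacent vertices have $\mu$ common neighbors. We then put
\[
u=\frac{\lambda-\mu}{\lambda},\qquad s=\frac{2\lambda-\mu}{\lambda^2}.
\]
For $T_m$ we can take $\lambda=m-2$ and $\mu=4$, which gives $u^2+4s=1$.

For $\Omega_q\subset W$, put $N=\sum_{z\in W}(-1)^{q(z)}$. The substitution
$z\mapsto z+x$ gives $\sum_z(-1)^{q(z)+\ip zx}=(-1)^{q(x)}N$. If $x,y\in\Omega_q$ are
distinct, then none of $x,y,x+y$ lies in $W^\perp$, since $q$ is reduced. So the number
of their common neighbors is
\[
\frac18\sum_{z}\bigl(1-(-1)^{q(z)}\bigr)\bigl(1-(-1)^{\ip zx}\bigr)\bigl(1-(-1)^{\ip zy}\bigr)
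=\frac{|W|-\bigl(3+(-1)^{\ip xy}\bigr)N}{8}.
\]
In the same way, the degree is $(|W|-2N)/4$. Hence $\lambda=(|W|-2N)/8$ and
$\mu=(|W|-4N)/8$, so that $u=N/(4\lambda)$ and $s=|W|/(8\lambda^2)$. Finally,
\[
N^2=\sum_{x,z}(-1)^{q(z)+q(z+x)}=|W|\sum_{x\in W^\perp}(-1)^{q(x)}
\]
equals $|W|$ if $W^\perp=0$ and vanishes otherwise. Accordingly $s=2u^2$ or $u=0$.
This proves~\eqref{eq:curves}.

Let $\lambda B$ be the adjacency matrix of $\Omega$ and $J$ the all-ones matrix. The
counts above say that
\[
B^2=sI+uB+\tfrac{1-u}{\lambda}J,\qquad BJ=2J.
\]
Multiplying the first identity by $\lambda B^{j-1}$, we see that for adjacent $x,y$ the
numbers $\lambda(B^{j-1})_{xy}$ satisfy~\eqref{eq:P}. So there are $\lambda^{j-2}P_j$
walks of length $j-1$ from $x$ to $y$. Attaching a $j$-gon multiplies $\hom(G,\Omega)$
by this number, and a single edge has $2e$ homomorphisms.
\end{proof}

\subsection{Values of the \texorpdfstring{$\slt$}{sl(2)}-weight system}
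The weight system behaves like a model with $u=2$ and $s=8c$. The matrix identity
behind this is a form of the Chmutov--Varchenko relation~\cite{ChV97}.

\begin{lemma}\label{lem:sl2}
All spanning subgraphs of a chain $G$ on $n$ vertices are intersection graphs, and
\[
\bar w(G)=\tfrac c4\,8^{2-n}P_G(2,8c).
\]
\end{lemma}

\begin{proof}
Consider the $3\times3$ matrices $M=([x_k,x_l])$ and $K=(x_kx_l)$ over the enveloping
algebra, and write $X^\circ=X-X^{\mathsf T}$. Direct multiplication gives
$M^2=2cI+K^{\mathsf T}$ and $MK=-K$, and clearly $K^\circ=M$. So $B=-2M$ satisfies
\[
B^2=8cI+2B+4K,\qquad BK=2K,\qquad K^\circ=-\tfrac14B^\circ .
\]
Multiply the first identity by $B^{j-1}$ and compare with~\eqref{eq:P}. By induction,
$(B^{j-1})^\circ=P_j(2,8c)B^\circ$, that is,
\begin{equation}\label{eq:M}
(M^{j-1})^\circ=2\left(-\tfrac12\right)^{j-2}P_j(2,8c)\,M .
\end{equation}

We prove the lemma by induction together with the following claim: each $F\subseteq G$
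not containing the free edge is the intersection graph of a word $X\,ab\,Y$, where
$a,b$ are the ends of the free edge in some order. Transposing two neighboring distinct
letters switches the edge between them and no other edge. So $X\,ba\,Y$ then represents
$F\cup\{ab\}$, and
\[
w(F)-w(F\cup\{ab\})=w(X[a,b]Y),\qquad\text{where }[a,b]=ab-ba.
\]
For a single edge take the word $a\,ab\,b$; here
$\bar w=\frac12\bigl(c^2-c(c-\frac12)\bigr)=\frac c4$.

Now attach a path $a,v_1,\dots,v_{j-2},b$. The words
\[
X\,(av_1)(v_1v_2)\cdots(v_{j-2}b)\,Y\qquad\text{and}\qquad
X\,(bv_{j-2})\cdots(v_2v_1)(v_1a)\,Y
\]
represent $F$ and $F\cup\{ab\}$, with the new vertices isolated. Reversing any set of
the pairs in parentheses adds the corresponding edges of the path. This proves the
claim for the new chain. It also shows that in the alternating sum, $w(X[a,b]Y)$ is
replaced by the value of $w$ on
\[
X\bigl([a,v_1][v_1,v_2]\cdots[v_{j-2},b]-[b,v_{j-2}]\cdots[v_2,v_1][v_1,a]\bigr)Y .
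\]
Substitute $x_k$ for $a$ and $x_l$ for $b$, and sum over the substitutions for the new
letters, with a factor $-\frac12$ for each. By~\eqref{eq:M}, the middle factor becomes
\[
\left(-\tfrac12\right)^{j-2}(M^{j-1})^\circ_{kl}=2\cdot4^{2-j}P_j(2,8c)\,[x_k,x_l].
\]
The $j-1$ new edges contribute a further $2^{1-j}$. So attaching a $j$-gon multiplies
$\bar w$ by $8^{2-j}P_j(2,8c)$.
\end{proof}

\section{The \texorpdfstring{$\slt$}{sl(2)}-weight system has no extension}\label{sec:cert}

It remains to express a multiple of the left-hand side of~\eqref{eq:curves} through
the $P_j$. Put
\[
\Delta=s-u-1,\qquad R_i=P_{i+4}-P_{i+3}-2P_{i+2}.
\]
Then $R_{-1}=0$ and $R_0=\Delta$. The last term of~\eqref{eq:P} cancels in $R_i$, so
$R_{i+1}=uR_i+sR_{i-1}$. Hence $R_i=\Delta h_i$, where $h_0=1$ and
\[
h_1=u,\quad h_2=u^2+s,\quad h_3=u^3+2us,\quad h_4=u^4+3u^2s+s^2,\quad
h_5=u^5+4u^3s+3us^2 .
\]
Expanding both sides (each equals $4us^2-7u^3s-us-2u^5+2u^3$), we find
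\begin{align*}
u(s-2u^2)(u^2+4s-1)={}&-2h_5+h_4+10h_3-5h_2-8h_1+4\\
&+\Delta(h_3+15h_2-20h_1-12)+8\Delta^2(h_1-2).
\end{align*}
Multiplying by $\Delta$ and using $P_2=P_3=1$, we see that the polynomial
\[
\Phi(u,s)=(s-u-1)\,u\,(s-2u^2)(u^2+4s-1)
\]
is equal to
\begin{align*}
&-2R_5+R_4+10R_3-5R_2-8R_1+4R_0+R_0(R_3+15R_2-20R_1-12R_0)+8R_0^2(R_1-2R_0)\\
&\qquad=-2P_9+3P_8+10P_7-59P_6+160P_5-244P_4+64\\
&\qquad\qquad+P_4P_7+14P_4P_6-85P_4P_5+154P_4^2+8P_4^2P_5-24P_4^3 .
\end{align*}

Fix $n\ge9$. Let $[j_1,\dots,j_r]$ denote any chain on $n$ vertices made of polygons of
the listed sizes followed by triangles. Since $P_3=1$, the combination
\begin{align*}
\mathcal C_n={}&-2[9]+3[8]+10[7]-59[6]+160[5]-244[4]+64[3]\\
&+[4,7]+14[4,6]-85[4,5]+154[4,4]+8[4,4,5]-24[4,4,4]
\end{align*}
is sent to $\Phi$ by the linear map $G\mapsto P_G$. Each of the thirteen chains fits on
$9$ vertices.

\begin{theorem}\label{thm:main}
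Let $n\ge9$. Every 4-invariant $g$ satisfies $\bar g(\mathcal C_n)=0$, whereas
\[
\bar w(\mathcal C_n)=2^{16-3n}\,c\left(c-\tfrac38\right)(c-1)\left(c+\tfrac3{32}\right).
\]
Consequently, already on graphs with $9$ vertices:
\begin{enumerate}
\item no $\C[c]$-valued 4-invariant extends the $\slt$-weight system;
\item its specialization at $c=t$ can extend to a 4-invariant only if
$t\in\{0,\frac38,1,-\frac3{32}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:models}, $\hom(\mathcal C_n,\Omega)=2e\lambda^{n-2}\Phi(u,s)=0$ for
every model with an edge. For a model without edges this number is trivially zero.
Chains are connected, so $\bar g(\mathcal C_n)=0$ by Proposition~\ref{prop:span}.
On the other hand, Lemma~\ref{lem:sl2} gives
\[
\bar w(\mathcal C_n)=\tfrac c4\,8^{2-n}\Phi(2,8c)
=\tfrac c4\,8^{2-n}\cdot(8c-3)\cdot2\cdot(8c-8)(32c+3),
\]
which is the stated value.

Suppose that $g$ extends the specialization at $c=t$. Only intersection graphs occur in
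the sum $\bar g(\mathcal C_9)$, so $0=\bar g(\mathcal C_9)=\bar w(\mathcal C_9)|_{c=t}$.
This proves~(2). An extension of $w$ would specialize to an extension for every $t$,
so (1) follows.
\end{proof}

Each root has a visible origin:
\begin{itemize}
\item $c=0$ comes from the value $\frac c4$ on an edge;
\item $c=\frac38$ comes from the auxiliary factor $\Delta$;
\item $c=1$ is where the line $u=2$ meets the curve $s=2u^2$ of the quadratic forms with
zero radical;
\item $c=-\frac3{32}$ is where this line meets the curve $u^2+4s=1$ of the graphs $T_m$,
at the formal value $m=-2$.
\end{itemize}
Extensions are known for the first three values and conjectured for the fourth;
see~\cite{FKPU}. We do not treat their existence here.

\section{Polynomial coefficients}\label{sec:coef}

The same combination gives the negative part of~\cite[Corollary~5.2]{FKPU}. Here $n$ is
the number of chords.

\begin{corollary}
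Neither the coefficient $[c^{n-k}]w$ with $k\ge5$ nor the coefficient $[c^k]w$ with
$k\ge1$ extends to a 4-invariant.
\end{corollary}

\begin{proof}
The coefficients of $c^4$ and $c$ in $\bar w(\mathcal C_n)$ are non-zero. Taking
$n=k+4$ settles the first case, and taking $n=9$ settles $[c^1]w$. An isolated vertex
multiplies $w$ by $c$. So if $g$ extended $[c^k]w$, then its value on $G$ with $k-1$
isolated vertices added would be a 4-invariant of $G$ extending $[c^1]w$.
\end{proof}

\end{document}
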